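\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\pt[2]{\langle #1,#2\rangle}

\begin{document}

\title[Polynomials of small height in ideals]{Finding polynomials of small height in ideals is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether an ideal in $\QQ[x,y]$
contains a nonzero polynomial with coefficients in $\{-1,0,1\}$, even
if it is the prime ideal of a rational curve. In $2k$ indeterminates,
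no algorithm can tell an irreducible polynomial with such a multiple
from one whose nonzero integer multiples all have height greater
than~$k$. For univariate polynomials without roots on the unit circle
the problem is PSPACE-complete. We encode a Turing machine in finitely
many simultaneous height conditions, and merge these into one condition
using polynomials that are large on the whole unit circle.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The \emph{height} $H(p)$ of an integer polynomial $p$ is the
largest absolute value of its coefficients. Our main result is the
following.

\begin{thm}\label{t:main}
No algorithm decides, given generators, whether an ideal in $\QQ[x,y]$
contains an integer polynomial of height one. This remains true for
ideals generated by one absolutely irreducible polynomial of the form
$A(x)+yB(x)$.
\end{thm}

Equivalently, given a rational function $r\in\QQ(x)$, one cannot decide
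whether the family $(x^ir^j)_{i,j\ge0}$ has two different finite
subfamilies with the same sum.

A polynomial of unrestricted degree can be small by having few terms or
by having small coefficients. Jensen, Kahle and Katth\"an~\cite{JKK}
showed how to find the binomials in an ideal and proposed the search for
its sparsest element. Boege, Hofer and Kahle~\cite{BHK} and
Hofer~\cite{Hofer} recently proved that search impossible from three
terms on, using nonreduced ideals. Theorem~\ref{t:main} settles the
corresponding question for coefficients, where undecidability occurs
already for prime ideals in two indeterminates.

The question for coefficients is an old one in number theory. By
Pathiaux and Mignotte~\cite{Mignotte,Pathiaux}, an irreducible
$f\in\ZZ[x]$ of Mahler measure less than two divides a polynomial of
height one, which ties it to Lehmer's problem. The answer is not visible
in the coefficients of a generator.

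\begin{example}
The polynomial $(x-1)^k$ has height $\binom{k}{\lfloor k/2\rfloor}$, but
it divides $\prod_{i=0}^{k-1}(1-x^{2^i})$, which has height one. On the
other hand, every nonzero integer multiple of $x-2$ has an even lowest
coefficient, and hence height at least two.
\end{example}

For a nonzero ideal $I\subset\QQ[x_1,\dots,x_n]$, let $\lambda(I)$ be the
least height of a nonzero integer polynomial in~$I$.
Theorem~\ref{t:main} follows from the case $k=1$ of the next result.

\begin{thm}\label{t:gap}
From a Turing machine $\cM$ and an integer $k\ge1$ one can compute an
absolutely irreducible $f\in\ZZ[x_1,\dots,x_{2k}]$, of degree one in
$x_{2k}$, such that $\lambda(\langle f\rangle)=1$ if $\cM$ halts and
$\lambda(\langle f\rangle)>k$ otherwise.
\end{thm}

Thus $\lambda$ cannot even be approximated. Whatever the function
$\Phi$, an algorithm that always returned a number between $\lambda(I)$
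and $\Phi(\lambda(I))$ would solve the halting problem, by taking
$k\ge\Phi(1)$. There is also no computable bound for the least degree of
a multiple of height one, already in two indeterminates. The
construction has two consequences in one indeterminate.

\begin{thm}\label{t:uni}\leavevmode
\begin{enumerate}
\item No algorithm decides, given $A,B\in\ZZ[z]$, whether some
polynomial $A+z^\nu B$ with $\nu\ge0$ divides a polynomial of height one.
\item For $f\in\ZZ[z]$ without roots on the unit circle, given by its
list of coefficients, it is PSPACE-complete to decide whether $f$ divides
a polynomial of height one.
\end{enumerate}
\end{thm}

The proofs go through \emph{systems} of height conditions: given Laurent
polynomials $g_1=1,g_2,\dots,g_m$, find $q\neq0$ for which all products
$g_jq$ have small height. In Section~\ref{s:merge} we show that every
such system has exactly the same least height as a single polynomial
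(Theorem~\ref{t:merge}). It is easy to interleave the $g_j$ in different
residue classes of exponents. The difficulty is to control the
multipliers that mix these classes. In Section~\ref{s:systems} we build a
system that forces the coefficients of $q$ to follow the computation of a
Turing machine. Since $q$ has finite support, the machine must halt. The
two parts are assembled in Algorithm~\ref{a:complete} in
Section~\ref{s:alg}.

\subsection*{Related work and variations of the problem}
In one indeterminate, the least height of a multiple of an irreducible
polynomial without roots on the unit circle can be found with a finite
automaton~\cite{ATZ}. Drungilas, Jankauskas and \v Siurys~\cite{DJS} treat
all monic polynomials without such roots and all finite sets of
coefficients, and they survey the earlier algorithms.
Theorem~\ref{t:uni} determines the complexity of their problem for the
coefficients $\{-1,0,1\}$. Theorem~\ref{t:main} shows that their
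algorithm has no analogue in two indeterminates, since the polynomials we
construct have no zeros with $|x|=|y|=1$. Univariate multiples for which
both the height and the number of terms are bounded are studied
in~\cite{GRT}.

Several of our tools come from elsewhere. The polynomials with large
minimum modulus in Section~\ref{s:merge} are those of Carroll, Eustice
and Figiel~\cite{CEF}. Sidon sets were used by Liu, Feng and
Pan~\cite{LFP} to place NP-hard problems in principal ideals of
cyclotomic rings; see also~\cite{FLLP} for the maximum norm. Those ideals
have finite rank, so the problems there are decidable. Growing the
space-time diagram of a machine by local rules is a standard device
(see~\cite{Theyssier}). Products in disjoint sets of indeterminates
amplify gaps for the number of terms in~\cite{Hofer}, as tensor products
do for lattices in~\cite{HR}.

We do not settle the decidability of $\lambda(\langle f\rangle)=1$ for a
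single univariate $f$ with roots on the unit circle. We also leave open
the coefficient sets $\{0,1\}$ and $\{-1,1\}$, and whether the gap in
Theorem~\ref{t:gap} can be made arbitrarily large in a fixed number of
indeterminates.

\section{Heights in ideals}

Let $T_n=\ZZ[x_1^\pm,\dots,x_n^\pm]$. We identify $u\in T_n$ with its
coefficient function $\ZZ^n\to\ZZ$, and write
\[
H(u)=\max_c|u(c)|,\qquad L(u)=\sum_c|u(c)|.
\]
Then $H(gu)\le L(g)H(u)$. As usual, $u$ is \emph{primitive} if its
coefficients have no common prime factor.

\begin{defn}
For a finite nonempty set $G\subset T_n\setminus\{0\}$, let
\[
\lambda(G)=\min_{0\neq q\in T_n}\ \max_{g\in G}H(gq).
\]
We write $\lambda(f)$ for $\lambda(\{f\})$. A \emph{system} is such a set
$G$ that contains~$1$.
\end{defn}

Multiplication by a monomial does not change heights. Hence Gauss's lemma
gives $\lambda(\langle f\rangle)=\lambda(f)$ for every primitive
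polynomial~$f$. The next proposition is the usual pigeonhole argument. It
is not needed for the main theorems, but it shows that principal ideals
are the whole problem. In particular, zero-dimensional ideals, which are
decisive in \cite{JKK} and~\cite{BHK}, are of no use here once $n\ge2$.

\begin{prop}
Let $I\subset\QQ[x_1,\dots,x_n]$ be a nonzero ideal, and let $f$ be a
primitive greatest common divisor of its elements. Then
$\lambda(I)=\lambda(f)$.
\end{prop}

\begin{proof}
Clearly $\lambda(I)\ge\lambda(f)$. Write $I=fJ$. We may assume that $J$
is proper, so that it has dimension at most $n-2$.

Every ideal of dimension at most $n-2$ contains a polynomial of height
one. To see this, fix a Gr\"obner basis, and positive integer weights for
which the leading monomial of each basis element is strictly heavier than
its other monomials. By induction on $w$, there are constants $\delta,C$
such that $\delta^w$ times the normal form of a monomial of weight $w$ is
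an integer polynomial $p$ with $L(p)\le C^w$. It involves only standard
monomials of weight at most $w$, and there are $O(w^{n-2})$ of those. So
the $2^{d^n}$ polynomials with coefficients in $\{0,1\}$ and all partial
degrees less than $d$ have only $\exp(O(d^{n-1}))$ normal forms. For
large $d$, the difference of two of them lies in the ideal.

Now let $p$ be an integer multiple of $f$ of height $\lambda(f)$, and let
$d>\deg p$. The ideal $\{v: v(x_1^d,\dots,x_n^d)\in J\}$ has the same
dimension as $J$, so it contains some $v$ of height one. Then
$p\cdot v(x_1^d,\dots,x_n^d)$ lies in $I$ and has height~$\lambda(f)$.
\end{proof}

\section{Reducing a system to one polynomial via Barker products}
\label{s:merge}

Throughout this section $x=x_1$. The single polynomial that replaces a
system has a dominant summand $R(x)$. This summand forces any multiplier
that gives a product of small height to have few terms in each long
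stretch of exponents. The other summands carry many copies of each member
of the system. A multiplier with few terms cannot disturb all the copies,
and averaging over them recovers the system.

We start from the Barker polynomial
\[
P(z)=1+z+z^2+z^3+z^4-z^5-z^6+z^7+z^8-z^9+z^{10}-z^{11}+z^{12}.
\]
Multiplying out gives
\[
|P(e^{i\theta})|^2=13+2\sum_{j=1}^6\cos 2j\theta
=12+\frac{\sin13\theta}{\sin\theta}.
\]
This exceeds $8$ everywhere. Indeed, by symmetry we may take
$0\le\theta\le\pi/2$. The quotient is nonnegative on $[0,\pi/13]$. It is
at least $-1$ on $[\pi/13,\pi/12]$, where $0\le13\theta-\pi\le\theta$. It
exceeds $-4$ on $[\pi/12,\pi/2]$, where $\sin\theta>1/4$. By compactness
we can fix $\eta>0$ such that $|P(z)|\ge\sqrt8$ whenever
$\bigl|\log|z|\bigr|\le\eta$. We also fix an integer
$K\ge e^{2\eta}\sum_{j\in\ZZ}e^{-\eta|j|}$. For $r\ge1$ put
\[
\ell=13^r,\qquad \mu=8^{r/2},\qquad R(x)=\prod_{i=0}^{r-1}P(x^{13^i}).
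\]
Then $R$ has degree $\ell-1$, all its $\ell$ coefficients are $\pm1$, and
\begin{equation}\label{eq:annulus}
|R(z)|\ge\mu\qquad\text{whenever }\bigl|\log|z|\bigr|\le\eta/\ell.
\end{equation}

A \emph{segment} is a set of $\ell$ consecutive points of $\ZZ^n$ on a
line parallel to the first axis. For $Q\in T_n$, let $\|Q\|$ be the
largest Euclidean norm of the restriction of $Q$ to a segment. This norm
is translation invariant, so $\|gQ\|\le L(g)\|Q\|$. Also
$\|Q\|\le\sqrt\ell\,H(Q)$.

\begin{lemma}\label{l:flat}
Every $Q\in T_n$ satisfies $\|Q\|\le K\mu^{-1}\|RQ\|$.
\end{lemma}

\begin{proof}
Multiplication by $R$ acts separately on the lines parallel to the first
axis, so we may assume $n=1$. By translation, it suffices to bound the
Euclidean norm of $Q$ on $[0,\ell)$. Write $RQ=\sum_jW_j$, with $W_j$
supported on $[j\ell,(j+1)\ell)$. Then $Q=\sum_jW_j/R$ as Laurent series
on the annulus in~\eqref{eq:annulus}.

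Fix $j$. Let $\rho=e^{-\eta/\ell}$ if $j\ge0$, and $\rho=e^{\eta/\ell}$
if $j<0$. Then $\rho^c\le e^{\eta-\eta|j|}$ for $c$ in the support of
$W_j$. By Parseval's identity and~\eqref{eq:annulus}, the quadratic mean
of $|W_j/R|$ on the circle $|z|=\rho$ is at most
$\mu^{-1}e^{\eta-\eta|j|}\|RQ\|$. Since $\rho^c\ge e^{-\eta}$ for
$0\le c<\ell$, Parseval's identity now bounds the Euclidean norm of the
coefficients of $W_j/R$ on $[0,\ell)$ by
$\mu^{-1}e^{2\eta-\eta|j|}\|RQ\|$. Summing over $j$ gives the claim.
\end{proof}

Next we choose the positions of the copies. Let positive integers $m$ and
$S$ be given. Put
\[
\kappa=\lceil2.7^r\rceil,\qquad
\Delta=\bigl\lceil\sqrt{10r\kappa}\,\bigr\rceil,\qquad
U=4K^2S^2\ell/\mu^2,
\]
and from now on let $r\ge1$ be minimal with
\begin{equation}\label{eq:par}
8m^2\kappa^2\le\ell,\qquad 2KS\kappa\le\mu,\qquad 2U(\Delta+S)<\kappa.
\end{equation}
Such an $r$ exists because $2.7^2<8<13$ and $(13/8)^2<2.7$. The same
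inequalities show that $r=O(\log(2mS))$, so $\ell$ is bounded by a
polynomial in $mS$. For $C\in\ZZ[x^\pm]$ we write $C^*(x)=C(1/x)$.

\begin{lemma}\label{l:sidon}
In time polynomial in $mS$ one can find $C_1,\dots,C_m\in\ZZ[x]$ with
pairwise disjoint supports in $[\ell,2\ell)$, each having $\kappa$ terms
with coefficients $\pm1$, such that for all $i,j$
\[
H(C_j^*R)\le\Delta\qquad\text{and}\qquad
C_j^*C_i=\kappa\delta_{ij}+e_{ij}\quad\text{with }H(e_{ij})\le1.
\]
\end{lemma}

\begin{proof}
Take a prime $p$ with $m\kappa\le p\le2m\kappa$. By Erd\H os and
Tur\'an~\cite{ET}, the $p$ numbers $2pa+(a^2\bmod p)$ with $0\le a<p$
form a Sidon set: each nonzero integer is a difference of two of them in
at most one way. They are less than $2p^2\le\ell$. Translate this set by
$\ell$, and choose $m$ disjoint subsets of size $\kappa$ as the supports.
The condition on $C_j^*C_i$ then holds for any choice of signs.

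Choose the signs of $C_j$ independently and uniformly. The support of
$C_j^*R$ lies in $(-2\ell,0)$, and each coefficient is a sum of at most
$\kappa$ independent signs. By Hoeffding's inequality, the expected
number of coefficients of absolute value greater than $\Delta$ is at most
\[
2\ell\cdot2e^{-\Delta^2/(2\kappa)}\le4(13e^{-5})^r<1.
\]
Now fix the signs one at a time, always keeping the conditional
expectation of this number below one. These expectations are sums of
binomial tails and can be computed exactly in polynomial time.
\end{proof}

The next proposition contains the main estimate. It makes no assumption
on the exponents that occur in the~$\gamma_j$.

\begin{prop}\label{p:decode}
Let $\gamma_1,\dots,\gamma_m\in T_n$ satisfy $1+\sum_jL(\gamma_j)\le S$,
let $b\in\ZZ$, and put
\begin{equation}\label{eq:F}
F=R+\sum_{j=1}^mC_j\gamma_j+x^b.
\end{equation}
Then $F$ is primitive and has no zero with $|x_1|=\dots=|x_n|=1$. If
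$Q\in T_n$ and $H(FQ)\le S$, then $H(\gamma_jQ)\le H(FQ)$ for every~$j$.
\end{prop}

\begin{proof}
The difference $E=F-R$ satisfies $L(E)\le\kappa S\le\mu/(2K)$. This is
less than $\mu$, so $F$ has no zero on the unit torus
by~\eqref{eq:annulus}. It is also less than $\ell$, so some coefficient
$\pm1$ of $R$ survives in $F$, and $F$ is primitive.

Suppose that $H(FQ)\le S$. Lemma~\ref{l:flat} gives
\[
\|Q\|\le\frac K\mu\bigl(\|FQ\|+\|EQ\|\bigr)
\le\frac{KS\sqrt\ell}{\mu}+\frac12\|Q\|,
\]
and hence $\|Q\|^2\le U$. The coefficients of $Q$ are integers, so the
sum of their absolute values over any segment is also at most~$U$.
Consequently
\begin{equation}\label{eq:sparse}
H(eQ)\le2U\,H(e)
\end{equation}
for every $e\in\ZZ[x^\pm]$ supported on $2\ell$ consecutive exponents.
This applies to $C_j^*R$, to $e_{ij}$ and to $x^bC_j^*$. Multiplying
\eqref{eq:F} by $C_j^*Q$ yields
\[
\kappa\gamma_jQ=C_j^*(FQ)-(C_j^*R)Q-\sum_{i=1}^m\gamma_i(e_{ij}Q)
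-(x^bC_j^*)Q.
\]
By \eqref{eq:sparse} and \eqref{eq:par},
\[
\kappa H(\gamma_jQ)\le\kappa H(FQ)+2U\Delta+2U(S-1)+2U
<\kappa\bigl(H(FQ)+1\bigr).
\]
Heights are integers, so the claim follows.
\end{proof}

\begin{thm}\label{t:merge}
Let $G=\{g_1,\dots,g_m\}\subset T_n$ be a system. Make the choices above
for $m$ and $S=1+\sum_jL(g_j)$, and put $N=2\ell+1$. For
$b\equiv2\ell\pmod N$ let
\[
F_b=R+\sum_{j=1}^mC_j\,g_j(x^N,x_2,\dots,x_n)+x^b.
\]
\begin{enumerate}
\item We have $\lambda(F_b)=\lambda(G)$.
\item Suppose that $n\ge2$, that $G\subset T_{n-1}+x_nT_{n-1}$, and that
$G\not\subset T_{n-1}$. Then for all but finitely many $b$ we have
$F_b=A_b+x_nB$ with nonzero $A_b,B\in T_{n-1}$ that are coprime in
$\CC[x_1^\pm,\dots,x_{n-1}^\pm]$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $\tilde q=q(x^N,x_2,\dots,x_n)$. The exponents occurring in
$R,C_1,\dots,C_m$ and $x^b$ are pairwise incongruent modulo~$N$. Since
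$1\in G$, it follows that $H(F_b\tilde q)=\max_jH(g_jq)$ for every~$q$.
Thus $\lambda(F_b)\le\lambda(G)$, and $\lambda(G)\le S$ by taking $q=1$.

Conversely, let $Q\ne0$ satisfy $H(F_bQ)=\lambda(F_b)$, and write
$Q=\sum_{i=0}^{N-1}x^i\tilde q_i$. Proposition~\ref{p:decode} gives
\[
\max_iH(g_jq_i)=H(\tilde g_jQ)\le\lambda(F_b)\qquad\text{for all }j.
\]
Some $q_i$ is nonzero, so $\lambda(G)\le\lambda(F_b)$.

(2) We have $F_b=A+x^b+x_nB$ with $A,B\in T_{n-1}$ independent of~$b$.
Both $A_b=A+x^b$ and $B$ are nonzero, again because the residue classes
are distinct. Suppose that a prime factor of $B$ divides $A_b$ and
$A_{b'}$ with $b\ne b'$. Then it divides $x^b-x^{b'}$, so up to a unit it
is $x-\zeta$ for a root of unity~$\zeta$. This gives
$F_b(\zeta,1,\dots,1)=0$, contrary to Proposition~\ref{p:decode}. Hence
each of the finitely many prime factors of $B$ excludes at most one~$b$.
\end{proof}

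\section{The case of systems}\label{s:systems}

It remains to encode the halting problem in a system. The basic
observation is that a height condition can express an implication. If
three coefficients $u_1,u_2,u_3$ are at most $h$ and satisfy
$u_1+u_2-u_3\le h$, then $u_1=u_2=h$ forces $u_3=h$. We therefore
describe computations by implications with two premises.

\begin{defn}
Let $V=\{-1,0,1\}\times\{-1\}$. A \emph{rule set} consists of a finite
alphabet $\Sigma$, a \emph{seed} $s\in\Sigma$, and finitely many rules
\[
(\sigma,v),\,(\sigma',v')\ \vdash\ \tau
\qquad(\sigma,\sigma'\in\Sigma,\quad \tau\in\Sigma\setminus\{s\},\quad
v,v'\in V).
\]
The two premises may coincide. The \emph{closure} is the smallest set
$D\subset\Sigma\times\ZZ^2$ that contains $(s,0)$ and, for every rule,
contains $(\tau,p)$ whenever it contains $(\sigma,p+v)$ and
$(\sigma',p+v')$. Its elements are called \emph{facts}. The rule set is
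\emph{regular} if
\begin{enumerate}
\item[(R1)] there is at most one fact at each $p\in\ZZ^2$, and
\item[(R2)] for each $\tau\ne s$ there is $v_\tau\in V$ that is the
offset of a premise in every rule with conclusion~$\tau$.
\end{enumerate}
\end{defn}

We say that $p=(i,t)$ lies in column $i$ and row~$t$. Every fact
satisfies $|i|\le t$.

Our Turing machines are deterministic and have one tape with cells
$0,1,2,\dots$. They start at cell $0$ of the blank tape and never try to
move left from cell~$0$. Halting is undecidable for such machines.

\begin{lemma}\label{l:machine}
From a machine $\cM$ one can compute in polynomial time a regular rule
set whose closure is finite if and only if $\cM$ halts. If $\cM$ visits
at most $w$ cells, then all facts lie in the columns $0,\dots,w$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the finite set of descriptions of a cell. A description
records the tape symbol, the state if the head is present, and two flags
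that say whether the cell is cell $0$ and whether it is the rightmost
cell visited so far. Let $a_t(i)\in\Gamma$ describe cell $i$ at time $t$
if that cell has been visited, and put $a_t(i)=\circ$ for all other
$i\in\ZZ$. After halting, the configuration stays constant. The
transition table gives a map
$\delta\colon(\Gamma\cup\{\circ\})^3\to\Gamma\cup\{\circ\}$ with
\[
a_{t+1}(i)=\delta\bigl(a_t(i-1),a_t(i),a_t(i+1)\bigr),
\]
and with $\delta(a,b,c)\in\Gamma$ whenever $b\in\Gamma$.

The alphabet consists of a new letter $s$, the elements of $\Gamma$, and
the pairs $[a,b]$ with $a,b\in\Gamma\cup\{\circ\}$ not both~$\circ$. The
rules are listed below. The conclusion lies in column $i$, and the
premises lie in the stated columns of the preceding row.
\[
\begin{array}{lll}
\text{premises}&\text{conclusion}&\text{condition}\\ \hline
s\text{ at }i&a_0(0)&\\
a\text{ at }i-1,\ b\text{ at }i&[a,b]&a,b\in\Gamma\\
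b\text{ at }i&[\circ,b]&b\in\Gamma\text{ is flagged as cell }0\\
a\text{ at }i-1&[a,\circ]&a\in\Gamma\text{ is flagged as rightmost}\\
{[a,b]}\text{ at }i,\ [b,c]\text{ at }i+1\quad&\delta(a,b,c)\quad&
b\in\Gamma\text{ has no halting state}\\
{[a,\circ]}\text{ at }i&\delta(a,\circ,\circ)&
\delta(a,\circ,\circ)\in\Gamma
\end{array}
\]
Condition (R2) holds with $v_\tau=(-1,-1)$ for $\tau=[a,\circ]$, and with
$v_\tau=(0,-1)$ otherwise. By induction on the row, a fact at $(i,2t+1)$
has the letter $a_t(i)$, and a fact at $(i,2t+2)$ has the letter
$[a_t(i-1),a_t(i)]$. This proves (R1) and the claim about columns. If
$\cM$ never halts, the same induction shows that there is a fact at
$(i,2t+1)$ whenever $a_t(i)\in\Gamma$. In that case $D$ is infinite.

Suppose that $\cM$ halts at time $t_0$ in cell $i_0$. Then there is no
fact at $(i_0,2t_0+3)$. For $t\ge t_0$ no new cell is visited, and a fact
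at $(i,2t+3)$ requires facts at $(j,2t+1)$ for all visited cells $j$ with
$|j-i|\le1$. So the gap at $i_0$ widens by one cell on each side every
two rows. Only finitely many cells were visited, so some row is empty,
and then so are all later rows.
\end{proof}

Fix a regular rule set. We represent each fact by two points of $\ZZ^2$.
Choose $2|\Sigma|$ distinct positive integers $\alpha_\tau<\beta_\tau$
for $\tau\in\Sigma$, called \emph{marks}, such that a sum of three marks
determines the multiset of its summands. The numbers $j+Jj^2+J^2j^3$ with
$1\le j\le2|\Sigma|$ and $J=12|\Sigma|^2+1$ will do, since a sum of three
of them determines the first three power sums of the indices. Let $M$ be
one more than three times the largest mark. Then a sum of two, or of
three, marks determines its summands even modulo~$M$.

For a mark $e$ and $p=(i,t)$ write $\pt ep=(Mi+e,t)$. Put
$d_\tau=(\beta_\tau-\alpha_\tau,0)$ and
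\[
\Omega=\bigl\{\pt{\alpha_\tau}p,\ \pt{\beta_\tau}p:(\tau,p)\in D\bigr\}.
\]
We specify a Laurent polynomial $g\in T_2=\ZZ[x^\pm,y^\pm]$ by giving the
coefficient $(gu)(c)$ in terms of~$u$. Let $G$ consist of $1$ and the
following polynomials:
\begin{gather}
2u(c)-\sum_{\tau\in\Sigma}\bigl(u(c+d_\tau)+u(c-d_\tau)\bigr),
\label{eq:pair}\\
u\bigl(c+\pt{\alpha_\tau}0\bigr)+u\bigl(c+\pt{\beta_\tau}0\bigr)
-\sum_{\sigma\in\Sigma}u\bigl(c+\pt{\alpha_\sigma}{v_\tau}\bigr),
\label{eq:parent}\\
u\bigl(c+\pt{\alpha_\sigma}v\bigr)+u\bigl(c+\pt{\beta_{\sigma'}}{v'}\bigr)
-u\bigl(c+\pt e0\bigr).
\label{eq:rule}
\end{gather}
There is one polynomial \eqref{eq:parent} for each $\tau\ne s$. There is
one polynomial \eqref{eq:rule} for each rule
$(\sigma,v),(\sigma',v')\vdash\tau$ and each
$e\in\{\alpha_\tau,\beta_\tau\}$. Informally, these three types say that
points come in pairs, that each pair other than the seed has a
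predecessor, and that the rules are obeyed. Only the exponents $0$ and
$1$ of $y$ occur in~$G$.

\begin{prop}\label{p:finite}
If $D$ is finite, then the indicator function $q\in T_2$ of $\Omega$
satisfies $H(gq)=1$ for all $g\in G$.
\end{prop}

\begin{proof}
The products $gq$ are nonzero, so it suffices to bound their
coefficients. We first observe:
\begin{itemize}
\item[$(*)$] If $e\ne e'$ are marks, and $c+\pt ep$ and $c+\pt{e'}{p'}$
both lie in $\Omega$, then $c=(Mi_0,t_0)$ for some $p_0=(i_0,t_0)\in\ZZ^2$.
\end{itemize}
Indeed, there are marks $e_1,e_2$ with $c_1+e\equiv e_1$ and
$c_1+e'\equiv e_2$ modulo~$M$. Then $e+e_2\equiv e'+e_1$, which forces
$e=e_1$. In this situation the two points come from facts at $p_0+p$ and
$p_0+p'$, whose letters are the ones to which $e$ and $e'$ belong.

If the first two terms of \eqref{eq:rule} equal one, then by $(*)$ both
premises of the rule are facts. So is its conclusion, and the value of
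\eqref{eq:rule} is one. In all other cases the value is clearly in
$\{-1,0,1\}$.

The sum in \eqref{eq:parent} is at most one by $(*)$ and (R1). If the
first two terms equal one, then $(\tau,p_0)$ is a fact. By (R2) there is
a fact at $p_0+v_\tau$, so the sum equals one. Hence \eqref{eq:parent}
also takes values in $\{-1,0,1\}$.

The sum in \eqref{eq:pair} is at least one when $c\in\Omega$, so it
suffices to show that it never exceeds one. Otherwise $\Omega$ contains
$c+(e_1-e_2,0)$ and $c+(e_3-e_4,0)$, where $(e_1,e_2)\ne(e_3,e_4)$ and
each of these ordered pairs consists of the two marks of one letter. The
first coordinates of the two points are congruent to marks $e_5$ and
$e_6$ respectively, so
\[
e_1+e_4+e_6\equiv e_2+e_3+e_5\pmod M.
\]
The two sides must have the same summands. But each entry of such an
ordered pair determines the pair, so neither $e_1$ nor $e_4$ belongs to
$\{e_2,e_3\}$. This is a contradiction.
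\end{proof}

For the converse we need more than $\lambda(G)\ge2$. Order $\ZZ^2$
lexicographically, comparing rows first. The \emph{lowest coefficient} of
a nonzero $u\in T_2$ is its coefficient at the least point of its
support.

\begin{prop}\label{p:infinite}
Suppose that $D$ is infinite.
\begin{enumerate}
\item If $u\in T_2$ is nonzero with lowest coefficient $\pm h$, where
$h>0$, then $H(gu)\ge h+1$ for some $g\in G$.
\item If $N\ge1$, $\nu\ge2MN$ and $u\in\ZZ[z^\pm]$ is nonzero, then
$H\bigl(g(z^N,z^\nu)u\bigr)\ge2$ for some $g\in G$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $c_0$ be the least point of the support. We may assume that
$u(c_0)=h$. Suppose that $H(gu)\le h$ for all $g\in G$, so that in
particular $H(u)\le h$.

For $\tau\ne s$, evaluate \eqref{eq:parent} at
$c=c_0-\pt{\alpha_\tau}0$. All points in the sum precede $c_0$, so
$h+u(c_0+d_\tau)\le h$. Thus $u(c_0+d_\tau)\le0$. Next evaluate
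\eqref{eq:pair} at $c_0$. The points $c_0-d_\tau$ precede $c_0$, so
$\sum_\tau u(c_0+d_\tau)\ge h$. It follows that $u(c_0+d_s)=h$.

After a translation we have $c_0=\pt{\alpha_s}0$, and $u$ equals $h$ at
both points of the fact $(s,0)$. Suppose that $u$ equals $h$ at the
points of two facts from which a rule derives $(\tau,(i,t))$. Evaluating
\eqref{eq:rule} at $c=(Mi,t)$ shows that $u$ is at least $h$, and hence
equal to $h$, at both points of the derived fact. By induction, $u$
equals $h$ on the infinite set $\Omega$. This is impossible, since $u$
has finite support.

(2) The coefficients of $g(z^N,z^\nu)u$ are given by the same formulas,
with every offset replaced by its image under $\varphi(a,t)=Na+\nu t$.
The argument for (1) used only three properties: the $d_\tau$ are
positive, the offsets $\pt{\alpha_\sigma}{v_\tau}-\pt{\alpha_\tau}0$ are
negative, and $\Omega$ is infinite. All three survive the application
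of~$\varphi$. The first is clear. The offsets in the second have the form
$(a,-1)$ with $a<2M$, so their images are negative. Finally, $\Omega$
meets infinitely many rows, and $\varphi\ge(\nu-MN)t\ge t$ on its points
in row~$t$. So the same argument applies, with the usual order on~$\ZZ$.
\end{proof}

The first part of the proposition gains one over any lowest coefficient,
however large. This allows us to iterate it. Let
\[
G_k=\bigl\{g_1(x_1,x_2)\,g_2(x_3,x_4)\cdots g_k(x_{2k-1},x_{2k}):
g_1,\dots,g_k\in G\bigr\}\subset T_{2k}.
\]

\begin{cor}\label{c:tensor}
If $D$ is finite, then $\lambda(G_k)=1$. If $D$ is infinite, then
$\lambda(G_k)\ge k+1$.
\end{cor}

\begin{proof}
In the finite case take the product of $k$ copies of the polynomial $q$
of Proposition~\ref{p:finite}, one in each pair of indeterminates.

In the infinite case we use induction, starting from $G_0=\{1\}\subset\ZZ$.
Let $q\in T_{2k}$ be nonzero. View it as a Laurent polynomial in
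$x_{2k-1},x_{2k}$ with coefficients in $T_{2k-2}$, and let $q_0\ne0$ be
its lowest coefficient. By induction there are $\gamma\in G_{k-1}$ and a
monomial in $x_1,\dots,x_{2k-2}$ whose coefficient in $\gamma q_0$ has
absolute value at least~$k$. Let $u(x_{2k-1},x_{2k})$ be the coefficient
of this monomial in $\gamma q$. The lowest coefficient of $u$ then has
absolute value at least~$k$. By Proposition~\ref{p:infinite}, some
$g\in G$ has $H(gu)\ge k+1$. The coefficients of $gu$ occur among those
of $\gamma\,g(x_{2k-1},x_{2k})\,q$, which proves the claim.
\end{proof}

\section{Algorithm}\label{s:alg}

We now put the steps of the reduction together and deduce the theorems of
the introduction.

\begin{alg}\label{a:complete}\leavevmode\\
\textbf{Input:} A Turing machine $\cM$ and an integer $k\ge1$.\\
\textbf{Output:} A polynomial $f\in\ZZ[x_1,\dots,x_{2k}]$ as in
Theorem~\ref{t:gap}.
\begin{enumerate}
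\item Compute the rule set of Lemma~\ref{l:machine}.
\item Form the system $G$ from \eqref{eq:pair}--\eqref{eq:rule}, and then
the system $G_k$.
\item For $G_k$, compute $r$ from \eqref{eq:par} and the polynomials
$C_j$ of Lemma~\ref{l:sidon}.
\item For $b=2\ell,\,2\ell+N,\,2\ell+2N,\dots$ form $F_b=A_b+x_{2k}B$ as
in Theorem~\ref{t:merge}. Stop when $A_b$ and $B$ are coprime in the
Laurent polynomial ring over~$\QQ$.
\item Return the monomial multiple $f$ of $F_b$ that is a polynomial
divisible by no indeterminate.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:gap}]
The system $G_k$ satisfies the hypotheses of Theorem~\ref{t:merge}(2), so
the fourth step terminates. The output $f$ has degree one in $x_{2k}$,
and its two coefficients are coprime polynomials over $\QQ$, hence
over~$\CC$. So $f$ is absolutely irreducible. It is primitive by
Proposition~\ref{p:decode}. Therefore
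\[
\lambda(\langle f\rangle)=\lambda(F_b)=\lambda(G_k)
\]
by Theorem~\ref{t:merge}(1). Lemma~\ref{l:machine} and
Corollary~\ref{c:tensor} now give Theorem~\ref{t:gap}. Its case $k=1$
reduces the halting problem to the problem in Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
For every fixed $h\ge1$, the condition $\lambda(\langle f\rangle)\le h$
is undecidable for absolutely irreducible $f=A(x)+yB(x)$. Indeed, the
system $\{1\}\cup hG$ has least height $h\lambda(G)$, and
Theorem~\ref{t:merge} applies to it.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:uni}]
Let $F=F_{2\ell}\in T_2$ be the polynomial that Theorem~\ref{t:merge}
attaches to the system $G=\{g_1,\dots,g_m\}$ of a machine $\cM$. Put
\[
f_\nu(z)=F(z,z^\nu)=R(z)+\sum_jC_j(z)\,g_j(z^N,z^\nu)+z^{2\ell}.
\]
Substituting monomials does not increase $L$, so
Proposition~\ref{p:decode} applies to~$f_\nu$. In particular, $f_\nu$ is
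primitive and has no root on the unit circle. If $\cM$ does not halt and
$\nu\ge2MN$, then Propositions \ref{p:decode} and~\ref{p:infinite}(2)
give $\lambda(f_\nu)\ge2$.

Suppose that $\cM$ halts after visiting at most $w$ cells, and take $q$
from Proposition~\ref{p:finite}. As in the proof of
Theorem~\ref{t:merge}, the product $F(x,y)\,q(x^N,y)$ has height one. The
exponents of $x$ in its two factors lie in $(-2MN,3MN)$ and in
$[0,MN(w+1))$. For $\nu\ge MN(w+6)$, the substitution $(x,y)=(z,z^\nu)$
therefore merges no terms of the product, and $\lambda(f_\nu)=1$.

Up to a fixed power of $z$, the polynomials $f_{2MN+\nu}$ with $\nu\ge0$
form a sequence $A+z^\nu B$ with $A,B\in\ZZ[z]$. Some member of it divides
a polynomial of height one if and only if $\cM$ halts. This proves~(1).

For the hardness in (2), fix a language in PSPACE. From an input word one
computes in polynomial time a machine $\cM$ that visits at most $w$
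cells, with $w$ polynomial in the length of the word, and that halts
exactly when the word belongs to the language. The numbers
$|\Sigma|,M,m,S,\ell$ and $N$ are all polynomially bounded. So for
$\nu=MN(w+6)$ the coefficient list of $f_\nu$ can be computed in
polynomial time, and $\lambda(f_\nu)=1$ if and only if the word belongs
to the language.

For membership in PSPACE we estimate the size of the states in the search
of~\cite{DJS}. We may assume that $f=a\prod_{i=1}^d(z-\xi_i)$ is
primitive and that $d\ge1$. Each $|\xi_i|^2-1$ is a nonzero root of the
integer polynomial $a^{2d}\prod_{i,j}(z+1-\xi_i\xi_j)$, whose
coefficients have polynomial bit length. Hence
$\prod_i\bigl||\xi_i|-1\bigr|^{-1}\le2^t$, where $t$ is polynomial in the
input length. This product bounds the sum of the absolute values of the
Laurent coefficients of $1/f$ on the unit circle. So $H(fq)=1$ implies
$H(q)\le2^t$.

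A nondeterministic machine can thus guess the coefficients of $q$ in
order, starting with a nonzero one and storing only the last~$d$. It
checks each new coefficient of $fq$, and accepts once the stored
coefficients are all zero. This takes polynomial space, and Savitch's
theorem completes the proof.
\end{proof}

\end{document}
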